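\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sing}{sing}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EL}{\mathcal{B}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{On the escaping points in the boundary of an immediate
attracting basin}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider an entire function of finite order with regular logarithmic
transform whose singular values are finite in number and all lie in
one immediate basin of an attracting cycle of period at least~$2$.
Bergweiler and Ding showed that the escaping points in the boundary of
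this basin form a set of Hausdorff dimension~$1$. We give a short proof
of their theorem, which also applies in the Eremenko--Lyubich class.
The upper bound follows from an inequality for a Hausdorff content, and
the lower bound from the fact that every large circle about the origin
contains an escaping boundary point.
\end{abstract}

\section{Introduction}\label{intro}
Let $f$ be a transcendental entire function and let $f^n$ be its $n$-th
iterate. The largest open set on which $(f^n)$ is normal is the
\emph{Fatou set} of~$f$. For $M>0$ we write
\[
I(f,M):=\Bigl\{z\in\C\colon \liminf_{n\to\infty}|f^n(z)|\geq M\Bigr\}.
\]
These sets decrease as $M$ increases, and their intersection is the
\emph{escaping set} $I(f)$. If $z_0,\dots,z_{p-1}$ is an attracting
cycle of period $p$, with $z_j=f^j(z_0)$, then the component $U_j$ of
the Fatou set containing $z_j$ is the \emph{immediate attracting basin}
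of~$z_j$. The domains $U_j$ are simply connected and pairwise disjoint.
With indices taken modulo~$p$, the domain $U_j$ is a component of
$f^{-1}(U_{j+1})$. For this and further background
see~\cite{Bergweiler1993}.

Let $\dim$ denote Hausdorff dimension. For $f(z)=\lambda e^z$ and $p=1$,
the work of McMullen~\cite{McMullen1987} gives
$\dim(\partial U_0\cap I(f))=2$. For $p\geq 2$, however, Bara\'nski,
Karpi\'nska and Zdunik~\cite[Theorem~B]{BKZ} found that this dimension
is~$1$. Bergweiler and Ding~\cite{BD} carried the latter result over to
a class of functions which we now describe.

We denote the set of critical and finite asymptotic values of $f$ by
$\sing(f^{-1})$. If it is bounded, then $f$ belongs to the
\emph{Eremenko--Lyubich class}~$\EL$. In this case $\log f$ has a
holomorphic branch on $\{z\colon |f(z)|>R\}$ for large~$R$.
Following~\cite{BCW}, we say that $f$ has \emph{regular logarithmic
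transform} if, for some such $R$, some such branch and some $\beta>0$,
\begin{equation}\label{reg}
\left|\frac{zf'(z)}{f(z)}\right|\geq\beta\,|\log f(z)|
\quad\text{whenever } |f(z)|>R.
\end{equation}
For the logarithmic transform $F(w)=\log f(e^w)$ this says that
$|F'|\geq\beta|F|$ where $\re F$ is large, which is the hypothesis
introduced in~\cite{BD}. It holds for $a\cos z+b$, and for primitives
of $Pe^Q$ with polynomials $P$ and~$Q$; see \cite[\S1 and \S9]{BD}.
Finally, $f$ has \emph{finite order} if, for some $\mu>0$,
\begin{equation}\label{order}
\log|f(z)|\leq|z|^\mu\quad\text{for all large } |z|.
\end{equation}

\begin{theorem}\label{thm}
Let $f\in\EL$ have finite order and regular logarithmic transform, and
let $U_0,\dots,U_{p-1}$ be the immediate basins of an attracting cycle
of period $p\geq2$. If one of these basins contains the closure of
$\sing(f^{-1})$, then, for every~$j$,
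\[
\lim_{M\to\infty}\dim\bigl(\partial U_j\cap I(f,M)\bigr)
=\dim\bigl(\partial U_j\cap I(f)\bigr)=1.
\]
\end{theorem}

When $\sing(f^{-1})$ is finite, this is the theorem of Bergweiler and
Ding \cite[Theorem~1.1]{BD}. For comparison, we mention that the
non-escaping part of $\partial U_j$ has dimension greater than~$1$ for
exponential maps~\cite{BKZ}, and for many other functions
in~$\EL$~\cite{BKMPZ}.

The proof in~\cite{BD} extends $F$ discontinuously to a larger domain
in order to define itineraries, and it studies the tracts by means of
the hyperbolic metric. It also relies on two substantial results: a
quasiconformal conjugacy due to Rempe and Stallard~\cite{RS}, and a
theorem of Benini and Rempe~\cite{BR} on unbounded connected sets of
escaping points. None of this is needed below. Apart from the facts
already mentioned, we use only the covering property of tracts and the
Denjoy--Carleman--Ahlfors theorem, both stated in \S\ref{log}.

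The main simplification is to put the origin in the basin $U_1$ that
contains the singular values, and to work with $f$ and a single branch
of $\log f$ instead of iterating~$F$. This branch is continuous on
$\overline{U_j}$ for $j\neq0$, and a curve in $U_1$ from $0$ to
$\infty$ confines its values there to a strip. Both bounds follow
quickly. For the upper bound, a certain invariant set has finite
Hausdorff content, while taking preimages at least halves the content.
So the content is zero. For the lower bound we pull the same curve back
along the cycle.

Several ingredients have precedents. The restriction of all but one of
the basins to strips is the idea behind the itineraries in~\cite{BKZ}
and~\cite{BD}. The sum estimated in Lemma~\ref{half} appears in
\cite[Lemma~7.1]{BD}, and in almost the present form in the paper of
Bergweiler, Cui and Wang~\cite[\S3]{BCW}. Pulling back unbounded sets
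and truncating them at each step is a known way to produce escaping
points; see Rempe~\cite{Rempe2007}. Expansion estimates related to
Lemma~\ref{double} can be found in~\cite[\S2]{Rempe2008}.

We fix the notation in \S\ref{log} and locate the basins in
\S\ref{basins}. The two bounds are proved in \S\ref{upper} and
\S\ref{lower}.

\section{The logarithmic change of variable}\label{log}
From now on, $f$ is as in Theorem~\ref{thm}, and $D(a,r)$ is the open
disk of radius $r$ about~$a$. We number the cycle so that $U_1$
contains the closure of $\sing(f^{-1})$, and we conjugate by a
translation so that $z_1=0$. The conjugation multiplies each side
of~\eqref{reg} by a factor which tends to $1$ as $|f(z)|\to\infty$.
Hence \eqref{reg} remains true, with other constants.

Since $U_1$ is simply connected, there is a closed Jordan domain
$K\subset U_1$ whose interior contains $0$ and the closure of
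$\sing(f^{-1})$. The components of $V:=f^{-1}(\C\setminus K)$ are
called \emph{tracts}. We need two classical facts.
\begin{itemize}
\item Each tract is simply connected, is bounded by one simple curve
tending to $\infty$ in both directions, and is mapped by $f$ onto
$\C\setminus K$ as a universal covering; see \cite[\S2]{EL} and
\cite[\S5]{Sixsmith2018}.
\item As $f$ has finite order, there are only finitely many tracts
$V_1,\dots,V_N$. This is a consequence of the Denjoy--Carleman--Ahlfors
theorem \cite[Chapter~5, \S1]{GO}.
\end{itemize}
As $0\in K$, there is thus a branch $\varphi$ of $\log f$ on $V$ which
maps each tract conformally onto $\exp^{-1}(\C\setminus K)$. Note that
\begin{equation}\label{miss}
f(\overline{U_j})\subset\overline{U_{j+1}}\subset\C\setminus U_1
\quad\text{for } j\neq0.
\end{equation}
So $\overline{U_j}\subset V$ for $j\neq0$, and we may assume that
$\overline{U_1}\subset V_1$.

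Take $R>\max\{e^2,|f(0)|\}$ so large that $K\subset D(0,R)$ and
\eqref{reg} holds, and put
\[
T:=\{z\colon|f(z)|>R\}\quad\text{and}\quad
H:=\{u\colon\re u>\log R\}.
\]
Each set $T\cap V_i$ is mapped conformally onto $H$ by~$\varphi$. In
particular it is connected, so we may choose $\varphi$ to agree on $T$
with the branch in~\eqref{reg}. Since $0\notin T$, the inverse of
$\varphi\colon T\cap V_i\to H$ has the form $\exp\circ\,G_i$ with $G_i$
holomorphic in~$H$. Thus
\begin{equation}\label{inv}
z=\exp G_i(\varphi(z))\quad\text{for } z\in T\cap V_i.
\end{equation}
Differentiating this and using~\eqref{reg} we obtain
\begin{equation}\label{der}
|G_i'(u)|\leq\frac{1}{\beta|u|}\quad\text{for } u\in H.
\end{equation}
We put $L:=G_1(H)$ and $a_m:=G_1(e^m\log R)$ for $m\geq1$.

\begin{lemma}\label{geom}
There exists $C>0$ such that $L\subset\bigcup_m D(a_m,C)$ and
\begin{equation}\label{size}
|G_i(u)|\leq C\log|u|\quad\text{for } u\in H \text{ and } 1\leq i\leq N.
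\end{equation}
Moreover, $|a_m|=O(m)$, and $\re a_m\geq m/\mu$ for large~$m$.
\end{lemma}
\begin{proof}
Two points $u,v\in H$ with $|u|\leq|v|$ are joined in $H$ by a radial
segment followed by an arc of the circle of radius $|v|$ about~$0$.
Integrating \eqref{der} along this path gives
\[
|G_i(u)-G_i(v)|\leq\frac1\beta\Bigl(\log\frac{|v|}{|u|}+\pi\Bigr).
\]
As $|u|>2$ in $H$, this yields~\eqref{size}, and hence $|a_m|=O(m)$.
It also shows that $|G_1(u)-a_m|\leq(1+\pi)/\beta$ if $u\in H$ and
$e^{m-1}\log R<|u|\leq e^m\log R$. This gives the covering of~$L$.
Finally, at $z=\exp a_m$ we have $\log|f(z)|=e^m\log R\geq e^m$. For
large $m$ we may therefore apply~\eqref{order} and find that
$e^m\leq\exp(\mu\re a_m)$.
\end{proof}

\section{Attracting basins and tracts}\label{basins}
The first two parts of the following lemma are well known.

\begin{lemma}\label{top}
\textup{(a)} For $j\neq0$ the map $f\colon U_j\to U_{j+1}$ is a
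conformal bijection.

\textup{(b)} $f^{-1}(U_1)=U_0$.

\textup{(c)} There is a simple curve $\delta$ in $U_1$ from $0$ to
$\infty$ along which $f\to\infty$.
\end{lemma}
\begin{proof}
Part (a) holds because $U_{j+1}$ is simply connected and does not meet
the closure of $\sing(f^{-1})$.

To prove (b), join two given points of $f^{-1}(K)=\C\setminus V$ by a
path. For $i=1,\dots,N$ in turn, if the path meets $\partial V_i$,
replace the part between its first and its last point on
$\partial V_i$ by an arc of $\partial V_i$. The resulting path
avoids~$V$, so $f^{-1}(K)$ is connected. If $f(z)\in U_1\setminus K$,
take a path in $U_1$ from $f(z)$ to $K$, stopped when it first
meets~$K$. It lifts to a path in $f^{-1}(U_1)$ from $z$ to $f^{-1}(K)$.
Thus $f^{-1}(U_1)$ is connected, and so equals~$U_0$.

By (b) we have $\partial V_1\subset U_0$. Going from $z_0$ to
$\partial V_1$ within $U_0$ and then following $\partial V_1$, we obtain
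a simple curve in $U_0$ from $z_0$ to~$\infty$. Let $\delta$ be its
preimage under the conformal map $f^{p-1}\colon U_1\to U_0$. Then
$\delta$ starts at $z_1=0$, and $f^{p-1}\to\infty$ along~$\delta$. Since
$f^{p-1}$ and $f^{p-2}$ are bounded on bounded sets, both $z$ and $f(z)$
tend to $\infty$ along~$\delta$. This proves~(c).
\end{proof}

\begin{lemma}\label{strip}
There exists $\rho>0$ such that the set
\[
\Sigma:=H\cap\bigcup_{m=1}^\infty D(a_m,\rho)
\]
contains $L\cap H$ and contains $\varphi(\overline{U_j}\cap T)$ for
every $j\neq0$.
\end{lemma}
\begin{proof}
By Lemma~\ref{geom} it is enough to show that $\dist(u,L)$ is bounded
for $u\in\varphi(\overline{U_j}\cap T)$ when $j\neq0$.

A tail of $\delta$ lies in $T\cap V_1$. By~\eqref{inv}, the curve
$\delta\setminus\{0\}$ therefore has a lift $\Delta$ under $\exp$ whose
corresponding tail lies in~$L$. At the other end of $\Delta$ the real
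part tends to~$-\infty$. Hence $(\Delta\cap H)\setminus L$ is bounded.

The curves $\Delta+2\pi ik$, $k\in\Z$, cut the plane into strips, each
bounded by two consecutive curves. By~\eqref{miss}, the connected set
$\varphi(\overline{U_j})$ meets none of these curves. So it lies in one
strip~$S$. If $u\in S\cap H$, then $u+2\pi i$ is in the next strip, and
thus the vertical segment from $u$ to $u+2\pi i$ meets
$\partial S\cap H$. As $\partial S$ consists of two fixed vertical
translates of~$\Delta$, the distance to $L$ is bounded on
$\partial S\cap H$. It is therefore bounded on $S\cap H$, which contains
$\varphi(\overline{U_j}\cap T)$.
\end{proof}

\begin{remark}
The case $j=0$ must be excluded, since
$\varphi(U_0\cap T)=H\cap\exp^{-1}(U_1)$ is $2\pi i$-periodic. Thus the
logarithms which are not confined to one strip are those of points
of~$U_1$. In the itineraries of \cite[\S4]{BD} this role is given
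to~$U_0$, and it seems that the index there should be shifted by one.
Nothing below depends on this.
\end{remark}

\section{Proof of Theorem \ref{thm}: Upper bound}\label{upper}
Fix $\alpha>1$. For $E\subset\C\setminus\{0\}$ we put
\[
h(E):=\inf\Bigl\{\sum_n(\diam B_n)^\alpha\colon
E\subset\bigcup_n\exp B_n,\ \diam B_n\leq1\Bigr\},
\]
the infimum being over countable families of sets $B_n\subset\C$. Since
$\exp$ is Lipschitz in every left half-plane, $h(E)=0$ implies that
$\dim E\leq\alpha$. Choose $M>R$ so large that
\begin{equation}\label{M}
\frac{N}{\beta^\alpha}\sum_{k\in\Z}\frac{1}{\max\{\log M,|k|\}^\alpha}
\leq\frac12 .
\end{equation}

\begin{lemma}\label{half}
If $E\subset\{z\colon|f(z)|\geq M\}$, then $h(E)\leq\frac12h(f(E))$.
\end{lemma}
\begin{proof}
Let $f(E)\subset\bigcup_n\exp B_n$ with $\diam B_n\leq1$. We may assume
that $\re u\geq\log M$ on~$B_n$. Passing to the convex hull and
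translating by a multiple of $2\pi i$, we may also assume that $B_n$ is
convex and that $|\im u|\leq\pi+1$ on~$B_n$. Then
$|u|\geq\max\{\log M,|k|\}$ for $u\in B_n+2\pi ik$, so that
\eqref{der} gives
\[
\diam G_l(B_n+2\pi ik)\leq\frac{\diam B_n}{\beta\max\{\log M,|k|\}}
\quad\text{for } 1\leq l\leq N \text{ and } k\in\Z.
\]
By~\eqref{M} these diameters are at most~$1$, and the sum of their
$\alpha$-th powers over $l$ and $k$ is at most
$\frac12(\diam B_n)^\alpha$. If $z\in E$, then
$\varphi(z)\in B_n+2\pi ik$ for some $n$ and~$k$. Hence the sets
$\exp G_l(B_n+2\pi ik)$ cover~$E$, by~\eqref{inv}.
\end{proof}

\begin{lemma}\label{finite}
$h(\overline{U_1}\cap T)<\infty$.
\end{lemma}
\begin{proof}
Put $B_m:=G_1(H\cap D(a_m,\rho))$. Since $\overline{U_1}\subset V_1$,
Lemma~\ref{strip} and \eqref{inv} show that the sets $\exp B_m$ cover
$\overline{U_1}\cap T$. The set $H\cap D(a_m,\rho)$ is convex, and for
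large $m$ we have $|u|\geq m/\mu-\rho$ there. So $\diam B_m=O(1/m)$
by~\eqref{der}, and $\sum_m(\diam B_m)^\alpha$ converges. The finitely
many $B_m$ of diameter greater than $1$ are bounded, and each can be
divided into finitely many sets of diameter at most~$1$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm}]
Let
\[
X:=\{z\in\overline{U_1}\colon|f^n(z)|\geq M\text{ for all } n\geq1\}.
\]
Then $f^p(X)\subset X$. Applying Lemma~\ref{half} to
$X,f(X),\dots,f^{p-1}(X)$ we obtain
\[
h(X)\leq2^{-p}h(f^p(X))\leq2^{-p}h(X).
\]
But $h(X)<\infty$ by Lemma~\ref{finite}. Hence $h(X)=0$ and
$\dim X\leq\alpha$.

Every point of $\partial U_j\cap I(f,M+1)$ is mapped into $X$ by some
iterate of~$f$. Taking the preimage under a non-constant entire function
does not increase the dimension, so
$\dim(\partial U_j\cap I(f,M+1))\leq\alpha$. As $\alpha>1$ was
arbitrary, the limit in Theorem~\ref{thm} is at most~$1$.
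\end{proof}

\section{Proof of Theorem \ref{thm}: Lower bound}\label{lower}
Since $I(f)\subset I(f,M)$ for all $M$, it remains to show that
$\dim(\partial U_j\cap I(f))\geq1$. The map $z\mapsto|z|$ is Lipschitz,
so this follows once we know that $\partial U_j\cap I(f)$ meets the
circle $|z|=r$ for every large~$r$.

\begin{lemma}\label{double}
There exists $r_0>R$ such that $|f(z)|\geq2|z|$ for all $z\in T$ with
$|z|\geq r_0$ and $\varphi(z)\in\Sigma$.
\end{lemma}
\begin{proof}
Let $\varphi(z)\in D(a_m,\rho)$. By~\eqref{inv} and Lemma~\ref{geom},
\[
\log|z|\leq C\log|\varphi(z)|\leq C\log m+O(1).
\]
So $m$ is large if $|z|$ is large, and then
$\log|f(z)|=\re\varphi(z)\geq m/\mu-\rho\geq\log|z|+\log2$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm}]
Let $r\geq r_0$ be so large that $\delta\setminus T\subset D(0,r)$. We
construct curves $\gamma_n\subset U_{1-n}\cap T$ which start on the
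circle $|z|=r$, remain in $|z|\geq r$ and tend to~$\infty$, and which
for $n\geq1$ satisfy
\begin{equation}\label{ind}
f(\gamma_n)\subset\gamma_{n-1}\quad\text{and}\quad
|f(z)|\geq2|z|\ \text{ for } z\in\gamma_n.
\end{equation}
Let $\gamma_0$ be the part of $\delta$ from its last point on $|z|=r$
onwards.

Suppose that $\gamma_{n-1}\subset U_{l+1}$ has been constructed, where
$l\equiv1-n \pmod p$. We claim that there is a curve
$\gamma\subset U_l$ with $f\circ\gamma=\gamma_{n-1}$ and
$\varphi(\gamma)\subset\Sigma$. Note that every lift of $\gamma_{n-1}$
under $f$ lies in~$T$, because $r>R$. If $l\neq0$, the claim follows
from Lemma~\ref{top}\,(a) and Lemma~\ref{strip}. If $l=0$, then
$\gamma_{n-1}\subset T\cap V_1$. By~\eqref{inv} we thus have
$\gamma_{n-1}=\exp\circ\,\Gamma$ for a curve $\Gamma$ in~$L$, and
$\Gamma\subset H$ since $r>R$. Put $\gamma:=\exp\circ\,G_1\circ\Gamma$.
Then $\varphi\circ\gamma=\Gamma\subset\Sigma$ and
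$f\circ\gamma=\gamma_{n-1}$, and $\gamma\subset U_0$ by
Lemma~\ref{top}\,(b). This proves the claim.

The curve $\gamma$ tends to~$\infty$, since its image does. Its initial
point is mapped to a point of modulus~$r$, and so has modulus less than
$r$ by Lemma~\ref{double}. Let $\gamma_n$ be the part of $\gamma$ from
its last point on $|z|=r$ onwards. Another application of
Lemma~\ref{double} gives~\eqref{ind}, and the construction is complete.

Let $\zeta_n$ be the initial point of~$\gamma_n$. By~\eqref{ind} we have
$|f^k(\zeta_n)|\geq2^kr$ for $k\leq n$. Given~$j$, let $\zeta$ be a
limit point of the sequence of those $\zeta_n$ for which
$1-n\equiv j\pmod p$. Then $|\zeta|=r$, $\zeta\in\overline{U_j}$ and
$|f^k(\zeta)|\geq2^kr$ for all~$k$. As $U_j$ contains no escaping
points, we have $\zeta\in\partial U_j\cap I(f)$.
\end{proof}

\end{document}
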